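# Separable subspaces need not lie in small Lipschitz retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable Banach space $X$ with the following property. For every uncountable cardinal $\lambda$ there is a Banach space $Z\supset X$ of density $\lambda$ in which every Lipschitz or uniform retract containing $X$ has density $\lambda$. Thus Banach spaces can fail the Lipschitz separable retraction property, and Lipschitz-free spaces can fail the separable complementation property. We also show that Lindenstrauss's retraction problem has a negative answer for a space all of whose iterated duals are separable. Both results come from showing that a retraction would approximately split the counit of an adjunction.

## 1. Introduction

All Banach spaces are real, $B_E$ is the closed unit ball of $E$, and the density of a metric space is the least cardinality of a dense subset. We work in ZFC.

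A Banach space has the *separable complementation property* (SCP) if every separable subspace lies in a separable complemented subspace. It has the *Lipschitz separable retraction property* (Lipschitz SRP) if every separable subspace lies in a separable subspace that is a Lipschitz retract. We write $\mathcal F(M)$ for the Lipschitz-free space over a pointed metric space $M$ [GK]. The work of Hájek and Quilis [HQ] leaves two problems open.

1. Does every Banach space have the Lipschitz SRP?
2. Does every Lipschitz-free space have the SCP?

### Previous results

Hájek and Quilis proved that every $C(K)$ space has the Lipschitz SRP, so that $\mathcal F(C(K))$ has the SCP. This includes $\ell_\infty$, which fails the SCP. It also includes the arbitrarily large indecomposable spaces constructed under GCH in [KSS]. They constructed a metric space failing the metric version of the Lipschitz SRP, but its free space is 1-Plichko and hence has the SCP. Guirao, Montesinos and Quilis [GMQ] obtained a quantitative obstruction: no separable subspace of $\ell_\infty$ containing $c_0$ is an $r$-Lipschitz retract with $r<2$.

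Problem 1 is tied to Lindenstrauss's question [L] of whether every Banach space is a Lipschitz retract of its bidual. A positive answer for separable spaces would have solved Problem 1 positively [HQ]. Kalton [K2] found a nonseparable counterexample. Recently Suárez [S, §8] combined Kalton's construction with property $\mathcal Q$ to obtain a separable $\mathcal L_\infty$-space whose ball is not a uniform retract of the bidual ball. The bidual of that space is injective, hence nonseparable.

Such an example does not decide Problem 1, because a bad subspace can lie in a good one. Indeed, every separable space embeds in the absolute Lipschitz retract $C[0,1]$. To my knowledge, Problems 1 and 2 have remained open.

### New results

For a map $f$ defined on a set containing $B_X$, put
$$\omega_f(s)=\sup\{\|f(z)-f(z')\|:\|z-z'\|\le s\},\qquad d_X(f)=\sup_{x\in B_X}\|f(x)-x\|.$$

**Theorem A.** There is a separable Banach space $X$ such that, for every uncountable cardinal $\lambda$, there is a Banach space $Z_\lambda\supset X$ of density $\lambda$ with the following property. Every map $f:B_{Z_\lambda}\to Z_\lambda$ whose range has density less than $\lambda$ satisfies
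$$1\le d_X(f)+\omega_f(2/m)+\tfrac m2\,\omega_f(1/k)\qquad\text{for all }m,k\in\mathbb N.\tag{1}$$
The spaces $Z_\lambda$ have the Schur and Radon–Nikodým properties.

If $f$ is uniformly continuous, letting $k\to\infty$ and then $m\to\infty$ gives $d_X(f)\ge1$. The zero map shows that this bound is sharp. In particular, every uniform retract of $Z_\lambda$ containing $X$ has density $\lambda$. So Problem 1 has a negative answer, even if one allows retracts of any prescribed density. The same is true of Problem 2.

**Corollary B.** For every uncountable $\lambda$, the space $\mathcal F(Z_\lambda)$ has a separable subspace that lies in no complemented subspace of density less than $\lambda$. The same holds for $\mathcal F(M)$, for some uniformly discrete metric space $M$ of cardinality $\lambda$. In particular, these spaces fail the SCP, so they are not Plichko and have no projectional skeleton.

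The last result strengthens the separable counterexample to Lindenstrauss's question. Recall that $Y$ is *quasi-reflexive* if $\dim Y^{**}/Y<\infty$.

**Theorem C.**

(a) A separable Banach space $Y$ is quasi-reflexive if and only if there is $L<\infty$ such that $Y$, under every equivalent norm, is an $L$-Lipschitz retract of its bidual.

(b) There is a Banach space $E$ such that all iterated duals of $E$ are separable, $E^{**}/E$ is reflexive, and every uniformly continuous $f:B_{E^{**}}\to E$ has $d_E(f)\ge1$.

### Method

The description in terms of counits follows Bauer, Botnan, Oppermann and Steen [BBOS, §4]. They decide whether a diagram of vector spaces is a retract of some free object by testing whether one canonical map, the counit of the adjunction, splits. Our argument resembles a metric version of this test for the diagram $\ell_\infty^1\to\ell_\infty^2\to\cdots$. A hypothetical retraction yields an approximate nonlinear section of a counit, and we show that no such section exists.

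We use several classical ideas in carrying this out. The renorming by a quotient map is Kalton's [K2]. The obstruction in Section 2 is the stability argument of Krivine–Maurey [KM] and Raynaud [R], in the interlacing form of [K1]. The transfinite construction and the use of well-founded trees follow Szlenk [Sz] and Bourgain [B]. We prove everything we need from these sources.

## 2. A counit with no approximate section

Regard $\ell_\infty^n$ as the span of the first $n$ unit vectors of $c_0$, with $\ell_\infty^0=\{0\}$.

### Tree spaces

For ordinals $\alpha$, define recursively
$$W_0=\{0\},\qquad W_\alpha=\Big(\bigoplus_{\beta<\alpha}(\mathbb R\oplus_\infty W_\beta)\Big)_{\ell_1}.$$
Define linear contractions $q_\alpha:W_\alpha\to c_0$ by $q_0=0$ and
$$q_\alpha\big((s_\beta,x_\beta)_{\beta<\alpha}\big)=\sum_{\beta<\alpha}(s_\beta,q_\beta x_\beta),$$
where $(s,u)\in c_0$ is the sequence $u$ with $s$ prepended. For $\alpha\le\alpha'$, the space $W_\alpha$ is isometrically a subspace of $W_{\alpha'}$, and $q_{\alpha'}$ extends $q_\alpha$. We write $q$ for all these maps.

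Let $T_\alpha$ be the tree of nonempty, finite, strictly decreasing sequences of ordinals below $\alpha$. For $t\in T_\alpha$, define $e_t\in W_\alpha$ recursively: $e_{(\beta)}=(1,0)$ and $e_{(\beta)^\frown t'}=(0,e_{t'})$, both in the summand indexed by $\beta$. For $t$ of length $n$, put
$$\iota_t:\ell_\infty^n\to W_\alpha,\qquad \iota_tw=\sum_{i=1}^n w_i\,e_{t|i},$$
where $t|i$ is the initial segment of length $i$. Induction on $n$ gives
$$\|\iota_tw\|=\|w\|_\infty,\qquad q\iota_tw=w,\qquad \iota_{t'}\text{ extends }\iota_t\text{ if }t'\text{ extends }t.\tag{2}$$

The vectors $e_t$ span a dense subspace, and the vectors $e_{(\beta)}$ are 2-separated. So $W_\alpha$ has density $|\alpha|$ for infinite $\alpha$. The Schur and Radon–Nikodým properties are preserved by $\ell_1$-sums and by adding one dimension, so every $W_\alpha$ has both.

The map $q$ comes from a counit. In the category of Banach spaces and linear contractions, the diagram $V=(\ell_\infty^n)_n$ has colimit $c_0$. Its restriction $h^*V$ along the length map $h:T_\alpha\to\mathbb N$ has colimit $W_\alpha$. The counit $\operatorname{Lan}_h h^*V\to V$ induces $q$ on colimits. By (2), it splits along every finite chain. We now show that it has no global section, even approximately.

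### Balanced spaces

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and let $[\mathbb N]^r$ be the set of strictly increasing $r$-tuples. For a bounded real function $F(a,b)$ of $a,b\in[\mathbb N]^r$, define two iterated limits along $\mathcal U$:
$$\mathrm I(F)=\lim_{a_1}\lim_{b_1}\cdots\lim_{a_r}\lim_{b_r}F,\qquad \mathrm S(F)=\lim_{a_1}\cdots\lim_{a_r}\lim_{b_1}\cdots\lim_{b_r}F.$$

The first depends only on the *interlaced* pairs, those with $a_1<b_1<\dots<a_r<b_r$. The second depends only on the *separated* pairs, those with $a_r<b_1$. Both operations preserve inequalities and commute with continuous functions of finitely many bounded arguments. If $F$ depends on only one of the two tuples, both give its $r$-fold iterated limit.

Call a Banach space $E$ *balanced* if
$$\mathrm I(\|g(a)-g(b)\|)=\mathrm S(\|g(a)-g(b)\|)$$
for every $r$ and every bounded $g:[\mathbb N]^r\to E$.

**Lemma 1.** Finite-dimensional spaces are balanced. If $E$ is balanced, so is $\mathbb R\oplus_\infty E$. Arbitrary $\ell_1$-sums of balanced spaces are balanced. Consequently every $W_\alpha$ is balanced.

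*Proof.* In finite dimensions, both limits of each coordinate of $g(a)-g(b)$ are zero. The second assertion follows because $\mathrm I$ and $\mathrm S$ commute with the maximum of two functions.

Let $g$ take values in an $\ell_1$-sum of balanced spaces. Its range is countable, so we may assume that the summands are indexed by $j\in\mathbb N$. Put $c_j(a)=\|g_j(a)\|$ and $\bar c_j=\lim_{a_1}\cdots\lim_{a_r}c_j(a)$. Then $\sum_j\bar c_j\le\sup_a\|g(a)\|<\infty$.

For $J\in\mathbb N$, let
$$\Delta_J(a,b)=\sum_{j\le J}\|g_j(a)-g_j(b)\|+\sum_{j>J}c_j(a)+\sum_{j>J}c_j(b).$$
The summands are balanced, and each of the last two sums depends on only one tuple. Hence $\mathrm I(\Delta_J)=\mathrm S(\Delta_J)$. Moreover,
$$0\le\Delta_J(a,b)-\|g(a)-g(b)\|\le2\Phi_J(c(a),c(b)),\qquad \Phi_J(u,v)=\sum_{j>J}\min(u_j,v_j).$$

On the positive cone of $\ell_1$, the function $\Phi_J$ is separately continuous for coordinatewise convergence, since with one argument fixed the series converges uniformly in the other. Each single limit in $\mathrm I$ or $\mathrm S$ acts on only one argument. It replaces that argument by its coordinatewise limit, which lies in the same ball of $\ell_1$. Thus both iterated limits of $\Phi_J(c(a),c(b))$ equal $\Phi_J(\bar c,\bar c)=\sum_{j>J}\bar c_j$. This tends to $0$ as $J\to\infty$, so the sum is balanced.

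The last assertion follows by transfinite induction. ∎

### The obstruction

For $k\in\mathbb N$, let $D_k$ be the set of finitely supported sequences with entries in $[-1,1]\cap k^{-1}\mathbb Z$. Let $D_k^n=D_k\cap\ell_\infty^n$, a finite set.

Given a linear contraction $q:E\to c_0$ and a map $\sigma$ from $D_k$ or $D_k^n$ into $E$, put
$$\operatorname{err}(\sigma)=\sup_w\|q\sigma(w)-w\|_\infty,\qquad \operatorname{osc}(\sigma)=\sup_{\|w-w'\|_\infty\le1/k}\|\sigma(w)-\sigma(w')\|.$$
Every $w$ in the domain can be joined to $0$ within the domain by $k$ steps of size at most $1/k$. Therefore
$$\|\sigma(w)-\sigma(0)\|\le k\operatorname{osc}(\sigma).\tag{3}$$

**Proposition 2.** If $E$ is balanced and $q:E\to c_0$ is a linear contraction, then every map $\sigma:D_k\to E$ satisfies
$$\operatorname{err}(\sigma)+\tfrac12\operatorname{osc}(\sigma)\ge1.$$

*Proof.* We may assume that $\operatorname{osc}(\sigma)<\infty$, so $\sigma$ is bounded by (3). For $a\in[\mathbb N]^{3k}$, put
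$$w_a=\frac1k\Big(\sum_{j\le2k}\mathbf 1_{[1,a_j]}-\sum_{2k<j\le3k}\mathbf 1_{[1,a_j]}\Big).$$
This sequence equals $1$ on $[1,a_1]$, decreases to $-1$ on $(a_{2k},a_{2k+1}]$, and then increases to $0$. So $w_a\in D_k$.

If $a,b$ are interlaced, the intervals $(a_j,b_j]$ are disjoint. Hence $\|w_a-w_b\|_\infty=1/k$, and
$$\|\sigma(w_a)-\sigma(w_b)\|\le\operatorname{osc}(\sigma).$$
If $a,b$ are separated, then $w_a=-1$ and $w_b=1$ at the coordinate $a_{2k+1}$. Hence
$$\|\sigma(w_a)-\sigma(w_b)\|\ge\|q\sigma(w_a)-q\sigma(w_b)\|_\infty\ge2-2\operatorname{err}(\sigma).$$
Since $E$ is balanced, $2-2\operatorname{err}(\sigma)\le\operatorname{osc}(\sigma)$. ∎

## 3. Proofs of Theorem A and Corollary B

For $m\in\mathbb N$, give $W_\alpha$ the equivalent norm
$$|x|_m=\max\{\|x\|/m,\ \|qx\|_\infty\},$$
and set
$$Z_\alpha=\Big(\bigoplus_{m\ge1}(W_\alpha,|\cdot|_m)\Big)_{\ell_1},\qquad X=Z_\omega.$$
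Then $X$ is separable and is isometrically contained in $Z_\lambda$. The space $Z_\lambda$ has density $\lambda$ and has the Schur and Radon–Nikodým properties.

**Proof of Theorem A.** Fix $m,k$ and $f$. Choose an infinite cardinal $\kappa<\lambda$ such that the range of $f$ has density at most $\kappa$.

*Step 1: reduction to a range of small cardinality.* Given $\theta>0$, move each value of $f$ by at most $\theta$ into a fixed dense subset of the range of cardinality at most $\kappa$. This increases $d_X(f)$ by at most $\theta$ and $\omega_f$ by at most $2\theta$. It therefore suffices to prove (1) when the range of $f$ has cardinality at most $\kappa$.

*Step 2: sections over finite chains.* Let $J:W_\lambda\to Z_\lambda$ be the inclusion of the $m$-th summand, and let $P:Z_\lambda\to W_\lambda$ be the $m$-th coordinate map. With the original norm on $W_\lambda$, we have $\|P\|\le m$ and $\|qP\|\le1$. By (2), each $J\iota_t$ is an isometry.

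For $t\in T_\lambda$ of length $n$, define
$$\sigma_t:D_k^n\to W_\lambda,\qquad \sigma_t(w)=Pf(J\iota_tw).$$
If $t'$ extends $t$, then $\sigma_{t'}$ extends $\sigma_t$. Also,
$$\operatorname{osc}(\sigma_t)\le m\,\omega_f(1/k).\tag{4}$$

Let $s=(n-1,\dots,1,0)\in T_\omega$ and $w\in D_k^n$. Then $J\iota_sw\in B_X$. The vector $\iota_tw-\iota_sw$ has norm at most $2$ and lies in $\ker q$, so $\|J\iota_tw-J\iota_sw\|\le2/m$. Consequently
$$\|f(J\iota_tw)-J\iota_sw\|\le\omega_f(2/m)+d_X(f).$$
Applying $qP$ gives
$$\operatorname{err}(\sigma_t)\le\omega_f(2/m)+d_X(f).\tag{5}$$

*Step 3: a global section.* Since $\kappa^+\le\lambda$, we have $T_{\kappa^+}\subset T_\lambda$. Each $D_k^n$ is finite, so there are at most $\kappa$ distinct functions among the $\sigma_t$.

Call a function $\sigma$ *frequent* if, for every $\gamma<\kappa^+$, there is $t\in T_{\kappa^+}$ with $\sigma_t=\sigma$ whose last entry exceeds $\gamma$.

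Among the functions $\sigma_{(\gamma)}$, $\gamma<\kappa^+$, one occurs for $\kappa^+$ values of $\gamma$. These values are unbounded in $\kappa^+$, so there is a frequent function on $D_k^1$.

Suppose that $\sigma$ is frequent with domain $D_k^n$. For each $\gamma<\kappa^+$, choose $t_\gamma\in T_{\kappa^+}$ with $\sigma_{t_\gamma}=\sigma$ and last entry greater than $\gamma$. Appending $\gamma$ to $t_\gamma$ gives a node $t'_\gamma\in T_{\kappa^+}$, and $\sigma_{t'_\gamma}$ extends $\sigma$ to $D_k^{n+1}$. One such extension occurs for $\kappa^+$ values of $\gamma$, and it is frequent.

We obtain an infinite sequence of frequent functions, each extending the previous one. Their union is a map $\sigma:D_k\to W_\lambda$ satisfying the bounds (4) and (5). Lemma 1 and Proposition 2 now give (1). ∎

**Proof of Corollary B.** We treat two pairs $M_0\subset M$, both with base point $0$.

- The first is $M_0=X$ and $M=Z_\lambda$.
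- In the second, $M_0$ is a maximal 1-separated subset of $X$ containing $0$, and $M\supset M_0$ is a maximal 1-separated subset of $Z_\lambda$. Here $|M|=\lambda$.

In both cases there is a map $\nu:Z_\lambda\to M$ with $\|\nu(z)-z\|\le1$ and $\nu(X)\subset M_0$. Let $\delta:M\to\mathcal F(M)$ be the canonical isometry. Let $\beta:\mathcal F(M)\to Z_\lambda$ be the linear contraction satisfying $\beta\delta(z)=z$.

The closed span of $\delta(M_0)$ is separable. Suppose it lies in the range of a bounded projection $\Pi$, and that this range has density less than $\lambda$. For $R>0$, define
$$f_R(z)=R^{-1}\beta\,\Pi\,\delta(\nu(Rz)),\qquad z\in B_{Z_\lambda}.$$
The range of $f_R$ has density less than $\lambda$. Moreover, $d_X(f_R)\le1/R$ and $\omega_{f_R}(s)\le\|\Pi\|(s+2/R)$. Apply (1), let $R\to\infty$, and then let $k\to\infty$. This gives $1\le2\|\Pi\|/m$ for every $m$, a contradiction. ∎

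## 4. Proof of Theorem C

We first need a finite form of Proposition 2. Let $C=(\bigoplus_{j\ge1}\ell_\infty^j)_{\ell_1}$, and let $q:C\to c_0$ add the components. Let $C_n$ be the sum of the first $n$ summands, with $C_0=\{0\}$. The maps $q:C_n\to\ell_\infty^n$ form the counit from the free diagram on the family $(\ell_\infty^n)_n$.

Call $\sigma:D_k^N\to C_N$ *natural* if $\sigma(D_k^n)\subset C_n$ for $0\le n\le N$. For related obstructions for support-preserving maps between spheres, see [BGLMPS].

**Lemma 3.** For all $m,k\in\mathbb N$ there is $N$ such that every natural $\sigma:D_k^N\to C_N$ satisfies
$$\operatorname{err}(\sigma)+\tfrac12\operatorname{osc}(\sigma)\ge1-1/m.$$

*Proof.* Otherwise, choose a counterexample $\sigma_N$ for each $N$. Then $\sigma_N(0)=0$ and $\operatorname{osc}(\sigma_N)\le2$. By (3), for $w\in D_k^n$ and $N\ge n$, the vector $\sigma_N(w)$ lies in the compact set $2kB_{C_n}$. So $\sigma(w)=\lim_{N,\mathcal U}\sigma_N(w)$ exists in norm.

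The resulting map $\sigma:D_k\to C$ has $\operatorname{err}(\sigma)+\frac12\operatorname{osc}(\sigma)\le1-1/m$. Since $C$ is balanced by Lemma 1, this contradicts Proposition 2. ∎

The next lemma builds a triangular system of a kind familiar from [DJ]. We use Helly's lemma: if $\xi\in E^{**}$ and $\|\xi\|<c$, then some $x\in E$ with $\|x\|<c$ agrees with $\xi$ on any prescribed finite subset of $E^*$.

**Lemma 4.** Let $Y$ be separable and not quasi-reflexive. There are $y_{n,l}\in5B_Y$ for $1\le l\le n$, and $h_{r,i}\in2B_{Y^*}$ for $1\le i\le r$, such that
$$h_{r,i}(y_{n,l})=\begin{cases}\delta_{il},&r\le n,\\0,&r>n,\end{cases}\qquad\text{and}\qquad\lim_{r\to\infty}\max_{i\le r}|h_{r,i}(y)|=0\quad(y\in Y).$$

*Proof.* Let $(v_j)$ be dense in $Y$. At stage $r$ we choose, in order, $z_r\in Y^{**}$, $\varphi_r\in Y^{***}$, the $h_{r,i}$, and the $y_{r,l}$.

The subspace $G=Y+\operatorname{span}\{z_l:l<r\}$ is closed and has infinite codimension in $Y^{**}$. By Riesz's lemma there are $u_j\in Y^{**}$ with $\|u_j\|<2$ and $\operatorname{dist}(u_j-u_{j'},G)>3/2$ for $j\ne j'$.

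Let $H\subset Y^{**}$ be the common kernel of the finitely many functionals $\varphi_i$ and $h_{r',i}$ already chosen. Since $Y^{**}/H$ is finite-dimensional, some difference $u_j-u_{j'}$ with $j\ne j'$ lies within $1/2$ of a vector $z_r\in H$. Then $\|z_r\|<5$ and $\operatorname{dist}(z_r,G)\ge1$.

Choose $\varphi_r$ of norm at most $1$ that vanishes on $G$ and has $\varphi_r(z_r)=1$. Now $\varphi_i|_Y=0$ and $\varphi_i(z_l)=\delta_{il}$ for all $i,l\le r$.

By Helly's lemma, for each $i\le r$ choose $h_{r,i}\in2B_{Y^*}$ agreeing with $\varphi_i$ on $z_1,\dots,z_r$, on $v_1,\dots,v_r$, and on all $y_{n,l}$ with $n<r$. Then, for each $l\le r$, choose $y_{r,l}\in5B_Y$ agreeing with $z_l$ on all $h_{r',i}$ with $r'\le r$.

If $r>n$, then $h_{r,i}(y_{n,l})=\varphi_i(y_{n,l})=0$. If $r\le n$, then $h_{r,i}(y_{n,l})=z_l(h_{r,i})$. This equals $\delta_{il}$ when $l\le r$. When $l>r$, it equals $0=\delta_{il}$ by the choice of $z_l$. Finally, the $h_{r,i}$ are uniformly bounded and vanish on $v_1,\dots,v_r$, which gives the stated limit. ∎

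**Proposition 5.** Let $Y$ be separable and not quasi-reflexive, and let $m,k\in\mathbb N$. There is an equivalent norm on $Y$ for which every map $f:B_{Y^{**}}\to Y$ satisfies
$$1-1/m\le d_Y(f)+\omega_f(2/m)+\tfrac m2\,\omega_f(1/k).\tag{6}$$

*Proof.* Take $N$ from Lemma 3 and the system from Lemma 4.

*The norm.* Define $Q:Y\to c_0$ by $Qy=(h_{i,i}(y))_i$. For $a\in[\mathbb N]^N$, define $A_a:Y\to C_N$ by
$$(A_ay)_j(i)=h_{a_j,a_i}(y)-h_{a_{j+1},a_i}(y),\qquad1\le i\le j\le N,$$
where the second term is omitted if $j=N$. Then $\|A_a\|\le4N$, and telescoping gives
$$(qA_ay)(i)=(Qy)(a_i),\qquad i\le N.\tag{7}$$
Give $Y$ the equivalent norm
$$|y|=\max\Big\{\frac{\|y\|}{5Nm},\ \frac1m\sup_a\|A_ay\|,\ \|Qy\|_\infty\Big\}.$$
From now on, balls, $d_Y$ and $\omega_f$ refer to this norm and its bidual norm.

*Test vectors.* For $u\in\ell_\infty^n$, put $y_n(u)=\sum_{l\le n}u_ly_{n,l}$. Lemma 4 gives $Qy_n(u)=u$. It also shows that $A_ay_n(u)$ has at most one nonzero component. That component has index $j=\max\{j:a_j\le n\}$ and entries $u_{a_1},\dots,u_{a_j}$. Hence $\|A_ay_n(u)\|\le\|u\|_\infty$.

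If $u$ has at most $N$ nonzero entries and $n,n'\ge\max\operatorname{supp}u$, it follows that
$$|y_n(u)|\le\|u\|_\infty,\qquad|y_n(u)-y_{n'}(u)|\le2\|u\|_\infty/m.$$
For finitely supported $u$, let $z(u)\in Y^{**}$ be the weak\* limit of $y_n(u)$ along $\mathcal U$. The map $z$ is linear. For $u$ and $n$ as above, weak\* lower semicontinuity of the norm gives
$$|z(u)|\le\|u\|_\infty,\qquad|z(u)-y_n(u)|\le2\|u\|_\infty/m.\tag{8}$$

*A natural section.* Fix $f$ and $\tau>0$. We choose $a_1<\dots<a_N$ recursively. Suppose $a_1,\dots,a_n$ have been chosen, where $n\ge0$. For $w\in D_k^n$, let $\hat w$ have entry $w_i$ at position $a_i$ and zeros elsewhere, and put $F(w)=f(z(\hat w))$. Later choices do not change these values.

If $n<N$, use Lemma 4 and the finiteness of $D_k^n$ to choose $a_{n+1}$, larger than the previous terms, so that
$$|h_{r,i}(F(w))|\le\tau\qquad(w\in D_k^n,\ r\ge a_{n+1},\ i\le r).\tag{9}$$

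For $w\in D_k^N$, let $n(w)$ be the least $n$ with $w\in D_k^n$. Define $\sigma(w)$ by setting to zero all components of $A_aF(w)$ with index greater than $n(w)$. Then $\sigma$ is natural, and (9) gives
$$\|\sigma(w)-A_aF(w)\|\le2N\tau.$$

All the vectors $\hat w$ are supported in the same set of size $N$. So (8) and the inequality $\|A_ay\|\le m|y|$ give
$$\operatorname{osc}(\sigma)\le m\,\omega_f(1/k)+4N\tau.$$
By (7) and (8),
$$\|qA_aF(w)-w\|_\infty\le\|QF(w)-\hat w\|_\infty\le|F(w)-y_{a_N}(\hat w)|\le\omega_f(2/m)+d_Y(f).$$
Hence $\operatorname{err}(\sigma)\le\omega_f(2/m)+d_Y(f)+2N\tau$. Apply Lemma 3 and let $\tau\to0$. ∎

**Proof of Theorem C(a).** Suppose that $Y$ is not quasi-reflexive. Use the norm of Proposition 5 with $k=m^2$. By (6), an $L$-Lipschitz retraction from $Y^{**}$ onto $Y$ has $L\ge2(m-1)/5$. So no single $L$ works for all equivalent norms.

The converse is a standard use of local reflexivity. Let $Y$ be quasi-reflexive, with any equivalent norm, and let $\pi:Y^{**}\to Y^{**}/Y$ be the quotient map. Choose a finite-dimensional $G\subset Y^{**}$ with $\pi(1.1B_G)\supset B_{Y^{**}/Y}$. Local reflexivity gives an operator $U:G\to Y$ with $\|U\|\le1.1$ that fixes $G\cap Y$.

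The formula $\rho(\pi g)=g-Ug$ defines a linear right inverse of $\pi$ with $\|\rho\|\le1.1\cdot2.1<3$. Thus $\mathrm{id}-\rho\pi$ is a projection onto $Y$ of norm less than $4$. ∎

**Proof of Theorem C(b).** Let $\mathcal J$ be James's separable space with $\dim\mathcal J^{**}/\mathcal J=1$ [J], and put $Y=\ell_2(\mathcal J)$. All iterated duals of $Y$ are separable, and $Y^{**}/Y\cong\ell_2$. Let $Y_{m,k}$ be $Y$ with the norm from Proposition 5, and set
$$E=\Big(\bigoplus_{m,k\ge1}Y_{m,k}\Big)_{\ell_2}.$$
Duals of $\ell_2$-sums are computed summand by summand, so all iterated duals of $E$ are separable. The quotient $E^{**}/E$ is an $\ell_2$-sum of spaces isomorphic to $\ell_2$, so it is reflexive.

Let $f:B_{E^{**}}\to E$ be uniformly continuous. Restrict $f$ to $B_{Y_{m,k}^{**}}$ and compose with the coordinate projection onto $Y_{m,k}$. Applying (6) to this map gives
$$1-1/m\le d_E(f)+\omega_f(2/m)+\tfrac m2\,\omega_f(1/k).$$
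Letting $k\to\infty$ and then $m\to\infty$ yields $d_E(f)\ge1$. ∎
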